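# Fano threefolds of codimension four: the last class, and the families between Tom and Jerry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and classify the prime Fano threefolds of class No. 166, the only one of the 145 numerical classes in codimension four for which existence was open. We also give a normal form for Type I unprojections in which Tom and Jerry are the two extreme cases. The intermediate cases give 60 families of prime Fano threefolds in 30 classes. Moduli spaces expected to have at most four components can have eight or more. No computer calculation is used.

## 1. Introduction

We work over $\mathbb C$. A *Fano threefold* $X$ has terminal singularities and ample $-K_X$. Put $R(X)=\bigoplus_n H^0(-nK_X)$ and $\hat X=\operatorname{Spec}R(X)$. We call $X$ *quasi-smooth* if $\hat X\setminus 0$ is smooth, and *prime* if $\operatorname{Cl}X=\mathbb ZK_X$.

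### Previous results

Altınok's thesis and the Graded Ring Database [GRDB] list 145 numerical classes for which $R(X)$ should have codimension four. The basic questions are which classes exist, and what their deformation families are.

Brown, Kerber and Reid [BKR] constructed about 320 families in 115 classes, using two matrix formats called Tom and Jerry. They proposed that these are all the components in those classes, so that each moduli space has 2, 3 or 4 components [BKR, §3.4].

Coughlan and Ducat [CD] and Takagi constructed examples of Picard number one from key varieties. As recorded in [T1, §1], such examples are now known in every class except No. 166. Okada [O, Theorem 1.2] proved that a quasi-smooth prime threefold of class No. 166 would be birationally superrigid. Takagi [T2, §1.1] records the expectation that each of the 143 classes with nine equations has two topologically distinct families.

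### New results

**Theorem A.** *There exist quasi-smooth Fano threefolds of class No. 166. That is, $R(X)$ is generated in degrees $2,2,3,3,4,4,5,5$, $(-K_X)^3=\frac16$, and the singularities are $11\times\frac12(1,1,1)$ and $\frac13(1,1,2)$. They form a single irreducible unirational family with 14 moduli. All of them are prime and birationally superrigid.*

**Corollary.** *Each of the 145 classes contains a quasi-smooth Fano threefold of codimension four and Picard number one.*

For the second question we use the setting of [BKR]. Let $x_1,x_2,z,y_1,\dots,y_4$ have degrees $1,a,b,d_1,\dots,d_4$. Put $r=a+b$, $J=(y_1,\dots,y_4)$ and $D=V(J)=\mathbb P(1,a,b)$.

Let $M=(m_{ij})$ be a skew $5\times5$ matrix of forms, with $\deg m_{ij}=k_i+k_j>0$ and $2\sum k_i=r+\sum d_i$. Call $M$ *nodal* if its Pfaffians define a threefold $Y\supset D$ that is quasi-smooth except for ordinary nodes on $D$, away from the orbifold points. Unprojecting $D$ adjoins a variable $s$ of degree $r$ and equations $sy_i=g_i$ [KM, PR]. This gives a threefold $X$ with a *Type I centre* $\frac1r(1,a,b)$.

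The matrix is *Tom* if all entries outside one row and column lie in $J$. It is *Jerry* if all entries outside one principal $3\times3$ block lie in $J$.

**Theorem B.** *Suppose $a<b$ and all $d_i<3b-a$; the latter holds if $r$ is the largest weight. After homogeneous changes of coordinates and basis, every nodal $M$ satisfies*
$$M\equiv\begin{pmatrix}z&l_1u_1&l_1u_2&l_1u_3\\&l_2u_1&l_2u_2&l_2u_3\\&&0&0\\&&&0\end{pmatrix}\pmod J,$$
*where only the entries above the diagonal are shown. Here $l=(l_1,l_2)$ and $u=(u_1,u_2,u_3)$ are vectors of forms in $x_1,x_2$, and neither vanishes anywhere on $\mathbb A^2\setminus0$. Tom is the case where some $l_\alpha$ is a nonzero constant. Jerry is the case where some $u_i$ is.*

The other cases do occur. Each entry $(d_1,d_2,d_3;\tau;e_1,e_2)$ of the table below denotes the class
$$X\subset\mathbb P(1,1,d_1,d_2,d_3,\tau,\tau+1,\tau+2),$$
with $a=1$, $b=\tau+1$, $d_4=\tau$, and Pfaffians of degrees $e_1,e_2,b+d_1,b+d_2,b+d_3$. Put $\mu=e_1-d_3$. The stars are used in §6.

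| $\mu$ | $(d_1,d_2,d_3;\tau;e_1,e_2)$ |
|---|---|
| 7 | (6,8,9;10;16,18) |
| 5 | (4,6,7;8;12,14), (4,5,6;7;11,12) |
| 4 | (4,5,6;6;10,12), (4,6,7;5;11,12)\*, (3,5,6;7;10,12), (3,4,5;6;9,10), (3,4,4;5;8,9) |
| 3 | (3,4,5;5;8,10), (4,5,5;3;8,10), (3,5,6;4;9,10)\*, (3,4,5;4;8,9)\*, (2,4,5;6;8,10), (2,3,4;5;7,8), (2,3,3;4;6,7), (2,3,3;3;6,6), (2,2,3;4;6,6) |
| 2 | (2,4,5;3;7,8)\*, (2,3,4;4;6,8), (3,4,4;2;6,8), (2,3,4;3;6,7)\*, (3,3,4;2;6,7), (2,3,4;2;6,6), (2,2,3;3;5,6), (2,3,3;2;5,6), (1,3,4;5;6,8), (1,2,3;4;5,6), (1,2,2;3;4,5), (1,2,2;2;4,4), (2,2,2;1;4,4) |

**Theorem C.** *Fix one of these 30 classes.*

1. *The nodal matrices fall into irreducible families indexed by $j=\deg l_1$. In family $j$ the threefold $Y$ has $e_2+2+j$ nodes. Different $j$ give threefolds $X$ with different Euler numbers.*
2. *Every $j$ with $0\le j\le\mu$ occurs and gives quasi-smooth Fano threefolds.*
3. *If $j\le0$ or $j\ge\mu$, the general member, if there is one, is Tom or Jerry respectively.*
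4. *If $0<j<\mu$, no member is Tom or Jerry for this centre, and $X$ is prime.*

Part 4 gives $\sum(\mu-1)=60$ families. The families in part 3 were determined in [BKR], so the list of nodal unprojections from these centres is now complete.

The class in $\mathbb P(1,1,6,8,9,10,11,12)$ has at least eight deformation families, at least six of them prime. The worked example $\mathbb P(1,1,2,3,3,4,4,5)$ of [BKR, §4] has families with 8, 9, 11 and 12 nodes; Theorem C supplies a fifth, with 10. So the expected picture fails in both directions: No. 166 has only one family, and these 30 classes have more than Tom and Jerry provide.

We do not classify all 145 classes. In particular, Theorem B excludes centres $\frac12(1,1,1)$.

We use the following standard fact. Let $R$ be a positively graded Gorenstein ring of dimension 4 with $\omega_R\cong R(-1)$, smooth away from the vertex. At a point with stabiliser $\boldsymbol\mu_m$, the three weights transverse to the orbit sum to $1$ modulo $m$. If all these quotient types are terminal, then $X=\operatorname{Proj}R$ is a quasi-smooth Fano threefold and $R=R(X)$.

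## 2. A criterion for primality

The idea of deducing primality from a factorial key variety is used in [T1]. We need the following form of it.

**Lemma 1.** *Let $X$ be a quasi-smooth Fano threefold. Let $K$ be the spectrum of a positively graded Cohen–Macaulay ring, in which $\hat X$ is cut out as a scheme by $c=\dim K-4$ homogeneous functions. Then $K$ is a normal variety. If $\operatorname{Cl}K=0$, then $X$ is prime.*

*Proof.* Krull's theorem at the vertex gives, for every closed $\mathbb C^*$-invariant $Z\subset K$,
$$\operatorname{codim}_KZ\ge\operatorname{codim}_{\hat X}(Z\cap\hat X).\tag{1}$$
As $K$ is smooth along $\hat X\setminus0$, its singular locus has codimension at least 4. So $K$ is normal and, being connected, irreducible. Let $K^\circ$ be the smooth locus of $K\setminus 0$.

Choose homogeneous generators of $\mathcal O(K)$ that include the $c$ equations, and raise them to powers of a common degree. This defines $\pi:K^\circ\to\mathbb P^N$ with one-dimensional fibres. We have $\hat X\setminus0=\pi^{-1}(H)$ for a linear space $H$ of codimension $c$.

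The Lefschetz theorem with large fibres [GM, Part II, §1.1] does not require properness. In this situation it says that, for a small neighbourhood $H_\delta$ of $H$, the pair $(K^\circ,\pi^{-1}H_\delta)$ is $(\dim K-c-1)$-connected, that is, 3-connected. Since $(K\setminus0)/\mathbb R_{>0}$ is compact, $\pi^{-1}H_\delta$ deformation retracts onto $\hat X\setminus0$. Hence $K^\circ$ and $\hat X\setminus0$ have the same $H^1$ and $H^2$.

Now $H^2(\hat X\setminus0,\mathbb Q)=H^2(X,\mathbb Q)/\mathbb QK_X$ is pure of Hodge type $(1,1)$. So is $H^2(K^\circ,\mathbb Q)$. By the Lefschetz $(1,1)$ theorem on a smooth compactification, it is spanned by divisor classes. If $\operatorname{Cl}K=0$, it therefore vanishes, and $\operatorname{Cl}\hat X=\operatorname{Cl}X/\mathbb ZK_X$ is finite.

All units on $K^\circ$ and on $\hat X\setminus0$ are constant. Kummer theory gives $(\operatorname{Cl}\hat X)[p]=H^1(\hat X\setminus0,\boldsymbol\mu_p)=(\operatorname{Cl}K)[p]=0$ for every prime $p$. ∎

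The proof shows that primality depends only on the topology of $\hat X\setminus0$. It is therefore constant in connected quasi-smooth families.

## 3. Gorenstein algebras of rank six

Ranestad and Schreyer [RS, Corollary 5.16] found that Gorenstein schemes of length six are governed by the spinor tenfold; see also Dias [D]. We need explicit formulas, so we give a direct derivation. The formulas extend Miranda's equations for triple covers.

Let $S=\mathbb C^4$ be the space of binary cubics $f=(f_0,f_1,f_2,f_3)$, written with binomial coefficients. It carries the $\mathrm{SL}_2$-invariant symplectic form
$$\omega(f,g)=f_0g_3-3f_1g_2+3f_2g_1-f_3g_0.$$
Let $\Omega\in\bigwedge^2S$ be the corresponding bivector. The polarised Hessian $\langle f,g\rangle$ has components
$$\langle f,g\rangle_0=f_0g_2-2f_1g_1+f_2g_0,\qquad\langle f,g\rangle_2=f_1g_3-2f_2g_2+f_3g_1,$$
$$\langle f,g\rangle_1=\tfrac12(f_0g_3-f_1g_2-f_2g_1+f_3g_0).$$
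For a pair $z=(z_0,z_1)$ put $(f\cdot z)_n=f_{n+1}z_0-f_nz_1$.

Let $B$ be a $\mathbb C$-algebra. For $a,b,c,d\in S\otimes B$ consider the conditions
$$\begin{gathered}\omega(a,b)=\omega(a,c)=\omega(b,d)=\omega(c,d)=0,\\\omega(a,d)+3\omega(b,c)=0,\qquad a\wedge d-3\,b\wedge c\in B\,\Omega.\end{gathered}\tag{2}$$
Consider also the nine equations below, where $0\le i\le j\le1$ and $n=i+j$:
$$\begin{aligned}z_iz_j&=(b\cdot z)_n-(a\cdot w)_n+\langle a,c\rangle_n-\langle b,b\rangle_n,\\\tfrac12(z_iw_j+z_jw_i)&=(c\cdot z)_n-(b\cdot w)_n+\tfrac12\langle a,d\rangle_n-\tfrac12\langle b,c\rangle_n,\\w_iw_j&=(d\cdot z)_n-(c\cdot w)_n+\langle b,d\rangle_n-\langle c,c\rangle_n.\end{aligned}\tag{3}$$

Let $V$ have basis $z_0,z_1,w_0,w_1$. Give it the symmetric form with $(z_0,w_1)=1$, $(z_1,w_0)=-1$, and all other products of basis vectors zero.

A commutative $B$-algebra $A=B\cdot1\oplus(V\otimes B)\oplus Bv$ is *framed* if the following holds. With $\theta$ denoting the coefficient of $v$, the form $\theta(\alpha\beta)$ restricts to the given form on $V$, and $1,v$ is a hyperbolic pair orthogonal to $V$. In particular $\operatorname{Hom}_B(A,B)=A\theta$.

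**Proposition 2.** *If (2) holds, then (3) defines a framed algebra. Every framed algebra has this form after a unique translation of $z_i,w_i$ by elements of $B$.*

*Proof.* In a framed algebra, multiplication $L_\xi$ by $\xi\in V$ has the form
$$L_\xi1=\xi,\qquad L_\xi\eta=(\xi,\eta)v+T_\xi\eta+(P\xi,\eta),\qquad L_\xi v=P\xi+\lambda(\xi).$$
Here $T(\xi,\eta,\zeta)=(T_\xi\eta,\zeta)$ is totally symmetric, $P$ is self-adjoint and $\lambda$ is linear. Conversely, any such data define self-adjoint operators $L_\xi$. If these commute, they generate a commutative algebra with cyclic vector $1$, which makes $A$ a framed algebra.

The commutator $[L_\xi,L_\eta]$ is skew-adjoint and kills $1$. Its $V\times V$ block is the algebraic curvature tensor $([T_\xi,T_\eta]\zeta,\zeta')$ plus the Kulkarni–Nomizu product of $P$ with the metric. So this block vanishes for some $P$ exactly when the Weyl part $W(T)$ of the curvature tensor vanishes, and $P$ is then unique.

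In that case $[L_\xi,L_\eta]=1\wedge\gamma(\xi,\eta)$ with $\gamma(\xi,\eta)\in V\otimes B$. The $V\times V$ block of the Jacobi identity reads $\sum_{\rm cyc}\zeta\,\gamma(\xi,\eta)=0$ in $\operatorname{Sym}^2V\otimes B$. By exactness of the Koszul complex, $\gamma(\xi,\eta)=\lambda'(\xi)\eta-\lambda'(\eta)\xi$ for a unique $\lambda'$. Changing $\lambda$ changes $\gamma$ by precisely such a term, so exactly one $\lambda$ makes the operators commute. Thus framed algebras correspond to tensors $T$ with $W(T)=0$.

A translation $\xi\mapsto\xi+\nu(\xi)$, with the corresponding change of $v$, changes $\operatorname{tr}T_\xi$ by $6\nu(\xi)$. So a unique translation makes $T$ trace free. Trace-free tensors form the representation $S^3\boxtimes S^3$ of $\mathrm{Spin}(V)=\mathrm{SL}_2\times\mathrm{SL}_2$. Explicitly, the values of $T$ on $z_iz_jz_k$, $z_iz_jw_k$, $z_iw_jw_k$, $w_iw_jw_k$ are the components of index $i+j+k$ of four cubics $a,b,c,d$.

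Weyl tensors form $S^4\boxtimes S^0\oplus S^0\boxtimes S^4$. Each summand occurs once in
$$\operatorname{Sym}^2(S^3\boxtimes S^3)=(S^6\oplus S^2)^{\boxtimes2}\oplus(S^4\oplus S^0)^{\boxtimes2}.$$
The first five equations of (2) span one summand, and the last condition spans the other. The curvature component on $(z_0,z_1,z_0,z_1)$ is $\pm\omega(a,b)$. It is a component of $W$ because $z_0,z_1$ span an isotropic plane. So one half of $W$ is not identically zero, and neither is the other, since $\mathrm O(V)$ exchanges them. Hence $W(T)=0$ is equivalent to (2).

Contracting the $V\times V$ block shows that $(P\xi,\eta)$ equals $\frac12\operatorname{tr}(T_\xi T_\eta)$ modulo the metric. Eliminating $v$ gives
$$\sum\Bigl(\xi\eta-T_\xi\eta-\tfrac12\operatorname{tr}(T_\xi T_\eta)\Bigr)=0\quad\text{whenever }\sum(\xi,\eta)=0.$$
In coordinates these are the equations (3). Their leading terms define an algebra of length six, so they generate all relations. ∎

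Let $\mathcal H$ be the six-dimensional space of endomorphisms $H$ of $S$ for which $\omega(H\cdot,\cdot)$ is alternating. Then $\mathcal Hf=f^\perp$ for every $f\ne0$. The map $H\mapsto H'=H-\frac12(\operatorname{tr}H)\,\mathrm{id}$ is an involution of $\mathcal H$.

**Lemma 3.** *If $\omega(a,b)=0$, $H\in\mathcal H$ and $\ell$ is a scalar, then (2) is solved by*
$$c=Ha,\qquad d=\ell a+3H'b.\tag{4}$$

*Proof.* By density, assume $a\in\Pi$ and $b\in\Pi^\perp$ for a nondegenerate plane $\Pi$. The diagonal blocks of $H$ are scalars $m,m'$. The off-diagonal blocks are adjoint maps $N:\Pi\to\Pi^\perp$ and $N^*$. Then $c=ma+Na$ and $d=\ell a-3mb+3N^*b$. The five scalar equations are immediate, and
$$a\wedge d-3b\wedge c=3a\wedge N^*b+3Na\wedge b=3\,\omega(Na,b)\,\Omega.\qquad∎$$

## 4. Proof of Theorem A

Let $B=\mathbb C[x_1,x_2,y_1,y_2]$ with $\deg x_i=2$ and $\deg y_i=3$. Choose

- an injective linear map $a(y)$ from $\mathbb C^2$ to $S$, with image $\Pi$;
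- a quadratic map $b(x)$ with values in $\Pi^\perp$;
- a linear map $H(x)$ with values in $\mathcal H$;
- a linear form $\ell(y)$.

These data form a smooth irreducible rational variety $\mathcal P$. Define $c,d$ by (4), and define $R$ by (3), with $\deg z_i=4$ and $\deg w_i=5$.

By Proposition 2, $R$ is free over $B$ with generators of degrees $0,4,4,5,5,9$, and $\omega_R\cong R(9-10)=R(-1)$. Put $\hat X=\operatorname{Spec}R$.

The nonzero cubics with vanishing Hessian are the cubes, which form a curve in $\mathbb P(S)$. So for general data $h:=\langle a(y),a(y)\rangle\ne0$ for all $y\ne0$. Also $b(x)\ne0$ for all $x\neq0$.

### Step 1. Smoothness where $y\neq0$

By generic smoothness, it suffices to show that the equations have Jacobian rank 4 on the total space over a dense open subset of $\mathcal P$.

Let $E_0,E_1,E_2$ be the equations in the first line of (3). The map $w\mapsto a\cdot w$ has rank 2, since its minors are nonzero multiples of the $h_n$. Its image is the kernel of the functional $(h_2,-2h_1,h_0)$. Put
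$$\kappa_a(c)=h_2\langle a,c\rangle_0-2h_1\langle a,c\rangle_1+h_0\langle a,c\rangle_2.$$
This linear form is nonzero on $a^\perp$. Indeed, up to $\mathrm{SL}_2\times\mathbb C^*$ there are two cases. For $a=(1,0,0,1)$ take $c=a$, and for $a=(0,1,0,0)$ take $c=(0,0,0,1)$. Both give $-2$.

If $x\neq0$, varying $H$ moves $c$ through all of $a^\perp$. So the $E_n$ have independent differentials in the variables $w,H$.

If $x=0$, varying $x$ leaves $b$ stationary and moves $c$ through $H(x)a(y)$. For fixed $[y]\in\mathbb P^1$, the identical vanishing of $x\mapsto\kappa_{a(y)}(H(x)a(y))$ imposes two independent linear conditions on $H$. For general $H$ it therefore happens for no $[y]$. So the $E_n$ have independent differentials in $w,x$.

The $E_n$ do not involve $\ell$. The equations in the second line of (3) contain the term $\frac12\ell(y)h_n$. Varying $\ell$ gives the fourth independent differential.

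### Step 2. Smoothness where $y=0$

Here $a=c=0$. Let $N=\{(b,d):b\ne0,\ \omega(b,d)=0\}$, which is smooth of dimension 7. Let $U\to N$ be the finite flat cover defined by (3) with $a=c=0$. We claim that $U$ is smooth.

The image of $\operatorname{Sing}U$ is closed in $N$. It is invariant under $\mathrm{SL}_2$, under scaling all variables, and under $(w,d)\mapsto(\lambda w,\lambda^2d)$. If nonempty, it therefore contains the point $b=(1,0,0,0)$, $d=0$. The only point of $U$ above it is $z=w=0$. There the linear parts of the equations of $U\subset\mathbb A^{12}$ include, up to sign,
$$z_1+2b_2,\quad b_3,\quad w_1,\quad d_2,\quad d_3.$$
So $U$ is smooth at this point, which proves the claim.

The evaluation map $(b(x),3H(x)'b(x))$, from the open set $\{b(x)\ne0\}$ of $\mathcal P\times\mathbb A^2$ to $N$, is smooth. Indeed, its first component is $\mathrm{Sp}(S)$-equivariant with homogeneous target $S\setminus0$. Its second component is a surjective linear function of $H$ with values in $b^\perp$.

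By generic smoothness, $\hat X\cap\{y_1=y_2=0\}$ is a smooth surface away from the vertex. Hence $\hat X$ is smooth along it, and $y_1,y_2$ are part of a local coordinate system.

### Step 3. The singularities of $X$

A point of $\hat X\setminus0$ has $(x,y)\ne0$, so its stabiliser has order 1, 2 or 3.

The $\boldsymbol\mu_3$-fixed locus is $x=z=w=0$. There (3) reduces to $\ell(y)h=0$, which is a single orbit. The transverse weights are nonzero and sum to 1 modulo 3, so the type is $\frac13(1,1,2)$.

At a $\boldsymbol\mu_2$-fixed point, $y_1,y_2$ are odd transverse coordinates. The weights sum to 1 modulo 2, so the type is $\frac12(1,1,1)$.

Thus $X=\operatorname{Proj}R$ is a quasi-smooth Fano threefold with Hilbert series
$$\frac{1+2t^4+2t^5+t^9}{(1-t^2)^2(1-t^3)^2}.\tag{5}$$
It has degree $\frac16$ and $h^0(-K_X)=0$. If it has $n$ points of index 2, Riemann–Roch gives $\frac16=-6+\frac n2+\frac23$. So $n=11$.

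### Step 4. Primality

Keep $a(y)$ fixed. Treat $b\in\Pi^\perp$, $H\in\mathcal H$ and $\ell$ as nine new variables, of degrees 4, 2 and 3 respectively. Then (3) and (4) define a finite flat cover $K$ of $\mathbb A^{13}$, in which $\hat X$ is cut out by nine equations.

Over $y\ne0$, the $E_n$ are affine-linear in $(w,H)$, with a coefficient matrix of rank 3 depending only on $y$. A further equation solves for $\ell$. Zariski locally on $\mathbb A^2_y\setminus0$, these four equations define a trivial $\mathbb A^{11}$-bundle. It contains $K$ and has the same dimension, so it equals $K$ there.

The locus $y=0$ has codimension 2 in $K$. Hence $\operatorname{Cl}K=0$, and $X$ is prime by Lemma 1.

### Step 5. Classification

Let $X$ be any quasi-smooth threefold of class No. 166. Call the generators of $R=R(X)$ of degrees $2,3,4,5$ respectively $x_i,y_i,z_i,w_i$. The Hilbert series is (5).

We first show that $x,y$ have no common zero on $X$; compare the argument for No. 166 in [O]. There are no relations below degree 8, so the third module in the minimal resolution of $R$ is generated in degrees at least 12. The resolution is self-dual and ends in degree 27. So the relations are generated in degrees at most 15.

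A form of degree less than 20 in $z,w$ is bihomogeneous. Thus if $(0,0,z,w)\in\hat X$, then $(0,0,z,0)$ and $(0,0,0,w)$ also lie in $\hat X$. Since $X$ has no point of index 4 or 5, we get $z=w=0$.

So $R$ is free over $B$, with generators of degrees $0,4,4,5,5,9$, and $\operatorname{Hom}_B(R,B)=R\theta$ with $\deg\theta=-9$. For degree reasons $\theta$ kills $1,z_i,w_i,z_iz_j$ and, as $B_1=0$, also $w_iw_j$. A linear change of the $w_i$ and an adjustment of the degree 9 generator make $R$ framed. By Proposition 2, $R$ is given by a solution $a,b,c,d$ of (2) of degrees $3,4,5,6$.

Suppose that the linear map $a(y)$ is not injective, say $a=y_1p$ with $p\in S$. Modulo $x$ we have $b=c=0$, so $a\wedge d$ is a multiple of $\Omega$. As $\Omega$ is indecomposable, $a\wedge d=0$. Thus either $p=0$, or $d=q(y)p$ with $q$ quadratic. The $\boldsymbol\mu_3$-fixed scheme is defined in the $y$-plane by $\langle a,d\rangle=0$, so it is the whole plane or is defined by a cubic. But away from the vertex it must be one reduced line. This contradiction shows that $a$ is injective. Let $\Pi$ be its image.

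The equation $\omega(a,b)=0$ says that $b$ takes values in $\Pi^\perp$. Write $c=\sum x_k\Gamma_k(a(y))$ with linear maps $\Gamma_k:\Pi\to S$. The equation $\omega(a,c)=0$ says that $\omega(\Gamma_k\cdot,\cdot)$ is alternating on $\Pi\times\Pi$. It therefore extends from $\Pi\times S$ to an alternating form on $S$, and so $c=H(x)a$.

By (2) and Lemma 3, $a\wedge(d-3H'b)$ is a multiple of $\Omega$, hence zero. Therefore $d-3H'b=\ell a$ for a linear form $\ell(y)$.

So $X$ comes from $\mathcal P$. The quasi-smooth members form a connected open subset of $\mathcal P$, so all are prime. They are birationally superrigid by [O, Theorem 1.2]. In particular they are not ruled, so their automorphism groups are finite.

The solutions $(a,b,c,d)$ depend on $8+6+10+2=26$ parameters. Given $R$, a solution is determined by bases of $R_2$, $R_3$, $R_4/B_4$ and the scale of $\theta$. These choices form a torsor under a group of dimension 13. The stabiliser of a solution is the graded automorphism group of $R$, which has dimension 1. So there are $26-13+1=14$ moduli. ∎

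## 5. Proof of Theorem B

From now on $a,b,d_i$ again denote weights. The underlying geometry is that $\mathrm{Gr}(2,5)$ meets a tangent space in the cone over $\mathbb P^1\times\mathbb P^2$, as noted in [BKR, §2.1].

The matrix $M$ vanishes nowhere on $\hat D\setminus0$, because at a zero of $M$ the cone $\hat Y$ would have embedding dimension 7.

Let $P_z$ be the coordinate point of $z$. Since $b\ge2$, it is an orbifold point, so $Y$ is quasi-smooth there. Among the entries not vanishing at $P_z$, choose one of least degree. Renumber so that it is $m_{12}$, of degree $nb$.

Near $P_z$, the three Pfaffians involving $m_{12}$ define $Y$. They lie in $J$ and have independent differentials. After renumbering the $y_i$, they therefore contain monomials $z^{p_i}y_i$ for $i=1,2,3$. Each Pfaffian is a sum of products of two entries, so $p_i\ge n$.

The degrees of these three Pfaffians sum to $2\sum k_i+nb=a+b+\sum d_i+nb$. Hence
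$$d_4=(p_1+p_2+p_3-n-1)b-a\ \ge\ (2n-1)b-a.\tag{6}$$
The hypothesis forces $n=1$, so we may take $m_{12}$ as the coordinate $z$.

Subtract multiples of rows and columns 1 and 2 from the others, so that the block $\Phi=(m_{\alpha,i+2})_{\alpha\le2,\,i\le3}$ does not involve $z$. Modulo $J$, the three Pfaffians say that $zm_{45},zm_{35},zm_{34}$ are the minors of $\Phi$, up to sign. The minors do not involve $z$, so both sides vanish.

A matrix of rank one over the factorial ring $\mathbb C[x_1,x_2]$ is a product $lu^{\mathsf T}$. Since $M$ has no zero on $z=0$, neither $l$ nor $u$ has a zero on $\mathbb A^2\setminus0$.

The operations above preserve the Tom and Jerry shapes. In those cases only one component of $l$, respectively $u$, is nonzero. Having no zeros, it is constant. Conversely, a nonzero constant component can be used to clear the others by row and column operations. ∎

## 6. Proof of Theorem C

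Write $t=y_4$ and $y=(y_1,y_2,y_3)$. Every entry of the table satisfies
$$e_1+e_2=d_1+d_2+d_3+\tau+1,\qquad d_3\le d_2+1,\qquad d_3\le\tau+\min(2,d_1,\tau).\tag{7}$$
It also satisfies three further conditions.

**(C1)** The general complete intersection $C$ of degrees $e_1,e_2$ in $\mathbb P(d_1,d_2,d_3,\tau)$ through the coordinate point $P_t$ is quasi-smooth.

**(C2)** Let $\mathcal Q_\alpha$ be spanned by the quadratic monomials in $y,t$, other than $t^2$, of weighted degree at most $e_\alpha$. Some pair $(q_1,q_2)\in\mathcal Q_1\times\mathcal Q_2$ defines a smooth curve in ordinary $\mathbb P^3$.

**(C3)** Either $\mu\ge\tau$, or $e_1-d_i=e_2-d_k=\tau$ for some $i\neq k$.

Condition (C1) is the usual Bertini check on coordinate strata, as in [IF, Theorem 8.7]. Condition (C3) is read off the table.

For (C2), list the four variables as $v_1,\dots,v_4$ in nondecreasing order of weight. In unstarred entries we can arrange that $t=v_1$ or $t=v_4$, and we take
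$$q_1=v_1v_4-v_2^2,\qquad q_2=v_3^2-v_2v_4-v_1v_2.$$
In starred entries we can arrange that $t=v_2$, and we take
$$q_1=v_1v_4-v_2v_3,\qquad q_2=v_2v_4+v_3^2+v_1^2.$$

### Step 1. Equations

Apply Theorem B. By (7), all four $d_i$ are less than $2b-1$. So (6) forces $p_1=p_2=p_3=1$, and the fourth weight is $b-1=\tau$.

The entries $m_{45},-m_{35},m_{34}\in J$ therefore have degrees $d_1,d_2,d_3$. By (7) these degrees are too small for the entries to involve $z$. Their linear parts are independent, by quasi-smoothness at $P_z$. Take them as $y_1,y_2,y_3$. The equations of $Y$ become
$$\Phi y=0,\qquad zy=\Phi_1\times\Phi_2,\qquad\Phi=l\,u^{\mathsf T}+\Psi.\tag{8}$$
Here $\Phi_1,\Phi_2$ are the rows of $\Phi$, and $\Psi_{\alpha i}$ is a form of degree $e_\alpha-d_i$ in the ideal $(y,t)$ of $\mathbb C[x,y,t]$. For some integer $j$,
$$\deg l_\alpha=j+e_\alpha-e_1,\qquad\deg u_i=e_1-d_i-j,$$
with forms of negative degree equal to zero. For fixed $j$, the nodal matrices form an open subset of the vector space of triples $(l,u,\Psi)$. So they form an irreducible family.

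Put $F_\alpha=\Psi_\alpha\cdot y$. Where $y\ne0$, the variable $z$ can be eliminated, and (8) becomes
$$l_\alpha\,(u\cdot y)+F_\alpha=0,\qquad\alpha=1,2.\tag{9}$$

### Step 2. Counting nodes

Work on $D$ in a chart $x_1=1$ or $x_2=1$, and assume that $l,u$ have no zeros. Write the part of $l_1\Psi_2-l_2\Psi_1$ that is linear in $(y,t)$ as $\Lambda y+t\beta$. To first order in $(y,t)$, equations (8) read
$$u\cdot y=0,\qquad zy=u\times(\Lambda y+t\beta).$$

Put $v=u\times\beta$, and let $L$ be the endomorphism $y\mapsto u\times\Lambda y$ of the rank 2 bundle $u^\perp$. Locally $Y$ is defined by three Pfaffians. The cokernel of their Jacobian along $D$ is the cokernel of
$$u^\perp\oplus\mathcal O\to u^\perp,\qquad(y,t)\mapsto(z-L)y-tv.$$
The threefold $Y$ is smooth where this cokernel vanishes. It has an ordinary node exactly where the cokernel has length one: both conditions say that locally $D=\{\eta_1=\eta_2=0\}$ and $Y=\{\eta_1G_2=\eta_2G_1\}$, with $\eta_1,\eta_2,G_1,G_2$ coordinates.

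Pushed forward to the $x$-line, the cokernel is $u^\perp/\langle v,Lv\rangle$. Moreover
$$v\times Lv=G\,u,\qquad\text{where }G=v\cdot\Lambda v.$$
So its total length is the number of zeros of the binary form $G$. By (7), $\deg v_i=d_i+1$, and hence $\deg G=e_2+j+2$.

Thus a nodal $Y$ has $e_2+j+2$ nodes. Conversely, if $G$ has simple zeros, then $Y$ has only ordinary nodes on $D\cap\{x\ne0\}$.

In particular $j$ is an invariant of $M$. By Theorem B, Tom matrices have $j\le0$ and Jerry matrices have $j\ge\mu$.

If $j\le0$, at most one component of $l$ has positive degree. If $j>\mu$, the same holds for $u$, because $d_3\le d_2+1$. As these vectors have no zeros, some component is a nonzero constant. If $j=\mu$, the general $u_3$ is a nonzero constant. This proves part 3 and the first assertion of part 4.

### Step 3. Existence

Let $0\le j\le\mu$ and choose $(l,u,\Psi)$ generally. We show that $M$ is nodal.

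*The locus $x=0$.* Here $lu^{\mathsf T}=0$. Where $y\ne0$, equations (9) define the cone $\hat C$, which is smooth by (C1). On the $t$-axis, $\Phi$ is the Jacobian matrix of $\hat C$, so it has rank 2 for $t\neq0$. Thus $y=0$ forces $t=0$. Along the $z$-axis, the equations $zy=\Phi_1\times\Phi_2$ have independent differentials. So $\hat Y\cap\{x=0\}$ is a smooth surface away from the vertex. Hence $\hat Y$ has dimension 4 and is smooth along this locus.

*Reduction for $x\neq0$.* Let $\mathcal A$ be the vector space of triples $(l,u,\Psi)$, where $l\in\mathbb C^2$, $u\in\mathbb C^3$, and $\Psi_{\alpha i}$ is a polynomial in $y,t$ without constant term, of weighted degree at most $e_\alpha-d_i$. Evaluation at any $x\ne0$ maps the parameter space linearly onto $\mathcal A$.

The top-degree part of $\Psi$ does not depend on $x$. We may therefore restrict to an open set $\mathcal A^\circ$ on which it is general. Equations (8) define a family $\mathcal Y\to\mathcal A^\circ$.

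By generic smoothness, $\hat Y$ is smooth at all points that map to smooth points of $\mathcal Y$. Also, since $[x]$ moves in $\mathbb P^1$, the image of $\mathbb A^2\setminus0$ misses any given $\mathbb C^*$-invariant subset of $\mathcal A^\circ$ of codimension at least 2. In particular $l$ and $u$ have no zeros.

*The locus $y\neq0$.* At a singular point of $\mathcal Y$, some nonzero combination $\lambda=(\lambda_1,\lambda_2)$ of the equations (9) has zero differential. Differentiating in $l$ and $u$ gives
$$u\cdot y=0,\qquad\lambda\cdot l=0.$$
It follows that $F_1=F_2=0$ and $d(\lambda\cdot F)=0$ at $(y,t)$. For each $\Psi$ there are finitely many such points $(y,t)$, because the top-degree parts of $F_1,F_2$ define an isolated singularity.

For general $\Psi$, the point $[\lambda]$ is determined by $(y,t)$, because $F_2=0$ is smooth away from the origin. To see this, note that $F_2$ moves in a monomial linear system containing $q_1,q_2$. Its base locus is a union of coordinate subspaces in the cone over a smooth elliptic quartic, so it has dimension at most 1. At each nonzero base point $dq_1,dq_2$ are independent, so $dF_2=0$ imposes at least two conditions. Bertini's theorem deals with the other points.

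So a singular point imposes at least one condition on $(l,u)$ for every $\Psi$, and two conditions for general $\Psi$. The singular points therefore lie over a subset of codimension at least 2.

*The locus $y=0$, $t\neq0$.* Here the equations say that $\Phi=lu^{\mathsf T}+\Psi(0,t)$ has rank at most 1. We claim that this map from $\mathcal A^\circ\times\mathbb C^*$ to $2\times3$ matrices is transverse to the rank strata.

If $\mu\ge\tau$, every entry has a free coefficient of $t$, so the map is a submersion. Otherwise (C3) shows that one minor of $\Psi(0,t)$ is a nonzero constant times $t^2$. So $\Psi(0,t)$ has rank 2. If $\Phi=l'u'^{\mathsf T}$, it follows that $\Phi\neq0$ and that $l,l'$ are independent. Varying $u$ gives the directions $l\otimes\mathbb C^3$, while $l'\otimes\mathbb C^3$ is tangent to the rank one stratum. This proves the claim.

The condition $\Phi=0$ has codimension 6, so it is avoided. Where $\Phi$ has rank one, the equations $zy=\Phi_1\times\Phi_2$ give two independent differentials along $y=0$. The equations $\Phi y=0$ give a third, in the $y$ directions. So $\mathcal Y$ is smooth there. Transversality also gives
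$$\dim\bigl(\hat Y\cap\{y=0,\ t\ne0\}\bigr)\le2.\tag{10}$$

*The locus $y=t=0$.* By Step 2 and generic smoothness, it suffices to show that $G$ is a nonzero squarefree polynomial on $\mathcal A$.

Let $q=y\cdot\Lambda y+t\,\beta\cdot y$ be the quadratic part of $l_1F_2-l_2F_1$. Call $q$ *bad* if $\beta=0$ or $\operatorname{rank}q\le2$. If $q$ is not bad, then $y\cdot\Lambda y$ is nonzero on the plane $\beta^\perp$, so $G$ is a nonzero quadratic form in $u$. If $q$ has rank 4, this form has rank 2 and is squarefree.

The pencil $\langle q_1,q_2\rangle\subset\mathcal Q_2$ defines a smooth curve through $P_t$. So it has no nonzero bad member, and it has members of rank 4. Hence the bad quadrics have codimension at least 2 in $\mathcal Q_2$, and the general element of $\mathcal Q_1$ is not bad.

Where $l_1\ne0$, the map $(l,\Psi)\mapsto q\in\mathcal Q_2$ is a submersion. At a general point of $l_1=0$, the quadric $q$ is general in $\mathcal Q_1$. So $G$ has no nonconstant factor independent of $u$. Since it is squarefree in $u$ for general $(l,\Psi)$, it is squarefree.

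Therefore $M$ is nodal.

### Step 4. The threefold $X$

The unprojection $\hat X$ is Gorenstein with canonical module $\mathcal O(-1)$ [KM, PR]. It is isomorphic to $\hat Y$ away from $\hat D$, and it has no points over those points of $\hat D$ where $\hat Y$ is smooth. Over a node $\eta_1G_2=\eta_2G_1$ it is given by $G_i=s\eta_i$, which is smooth. Along the $s$-axis, the four equations $sy_i=g_i$ have independent differentials. So $X$ is quasi-smooth.

The point $P_s$ has type $\frac1r(1,1,r-1)$. All other orbifold points lie on $\hat C\cap\{y\neq0\}$, where $x_1,x_2$ are part of a coordinate system. They therefore have type $\frac1m(1,1,-1)$. This proves part 2.

Replacing $lu^{\mathsf T}$ by a general matrix of binary forms gives a quasi-smooth Pfaffian $Y_{\rm gen}$. Indeed, the section $x=0$ is unchanged, and Bertini's theorem applies elsewhere. The weighted blowup of $X$ at $P_s$ is a small resolution of the nodes of $Y$. As in [BKR, §4], it follows that
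$$e(X)=e(Y_{\rm gen})+2(e_2+2+j)-2.$$
This completes part 1.

### Step 5. Primality

Let $0<j<\mu$. Then all five components of $l$ and $u$ have positive degree. Replace them in (8) by independent variables of the same degrees, and let $K$ be the unprojection of $(y,t)$.

This is a positively graded Gorenstein scheme of dimension 9. The unprojection equations come from a map from the Pfaffian complex to the Koszul complex, so they commute with specialisation. Thus $\hat X$ is cut out of $K$ by the five equations $l=l(x)$, $u=u(x)$.

By (10) and Step 4, $\hat X\cap\{y=0\}$ has dimension at most 2. By (1), the locus $y=0$ has codimension at least 2 in $K$.

Its complement is given by (9). Setting $p=u\cdot y$ makes it a Zariski locally trivial $\mathbb A^2$-bundle over an open subset of the spectrum of
$$A=\mathbb C[x,y,t,l_1,l_2,p]/(pl_1+F_1,\ pl_2+F_2).$$
The homogeneous elements $p,x_1,x_2$ form a regular sequence in $A$. Their quotient $\mathcal O(\hat C)[l_1,l_2]$ is a domain by (C1). Hence $A/(p)$ and $A$ are domains.

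Moreover $A[1/p]=\mathbb C[x,y,t,p^{\pm1}]$. By Nagata's criterion $A$ is factorial. So $\operatorname{Cl}K=0$, and the general $X$ is prime by Lemma 1. As the family is connected, every member is prime. ∎
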